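\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\M}{\mathscr M}
\newcommand{\CC}{\mathscr C}
\newcommand{\DD}{\mathscr D}
\newcommand{\NC}{\mathscr N}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gal}{Gal}

\title{The moments of cyclotomic integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $q>0$ let $\CC(q)$ be the set of values taken by the mean $q$th power of the moduli of the conjugates of a nonzero cyclotomic integer. McKee, Oh and Smyth found the derived sets of $\CC(2)$. We find the derived sets of $\CC(q)$ for every real $q\ge1$, and deduce that its closure has the order type of the set of PV numbers. The range is best possible: for $q<1$ the closure contains a half-line.

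To reach $q=1$ we prove that a cyclotomic integer whose conjugates have bounded mean modulus is a sum of boundedly many roots of unity.
\end{abstract}

\maketitle

\section{Introduction}

Write $\om_n=e^{2\pi i/n}$. The {\it cyclotomic integers} are the elements of the rings $\Z[\om_n]$. For such a number $\be$, with conjugates $\be_1,\dots,\be_r$, and for real $q>0$, put
\[
\M_q(\be)=\frac1r\sum_{j=1}^r|\be_j|^q .
\]
We call this the {\it $q$th moment} of $\be$. It is at least $1$ if $\be\ne0$, since the norm of $\be$ is then a nonzero integer. Our subject is the set
\[
\CC(q)=\{\M_q(\be)\mid \be\text{ a nonzero cyclotomic integer}\}.
\]

The second moment is the Cassels height \cite{Cassels}, and $\CC=\CC(2)$ is well understood. Stan and Zaharescu \cite{SZ} showed that it is a closed set and an additive semigroup; for closedness see also \cite{CMS}. McKee, Oh and Smyth \cite[Theorem 1]{MOS} proved that its $k$th derived set $\CC^{(k)}$ is the $(k+1)$-fold sumset $(k+1)\CC$, and that $\CC^{(k-1)}$ accumulates on both sides of each point of $\CC^{(k)}$. We determine exactly the exponents $q$ for which this structure persists.

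Sumsets are special to $q=2$, and in general their place is taken by polynomials. Let $F(x_1,\dots,x_d)$, where $d\ge0$, be a Laurent polynomial whose coefficients are cyclotomic integers. Define
\[
\M_q(F)=\int\!\!\int_{\TT^d}|F^\si(z)|^q\,dz\,d\si .
\]
Here $\TT$ is the unit circle, $dz$ is Haar probability measure, and $\int d\si$ is the mean over the Galois group of any sufficiently large cyclotomic field, acting on the coefficients. For $F\neq0$ let $\dim F$ be the dimension of its Newton polytope, the convex hull of its exponents. Allowing any number of variables, put
\[
\DD_k(q)=\{\M_q(F)\mid F\ne0,\ \dim F\ge k\}\qquad(k\ge0).
\]

\begin{theorem}\label{T-main}
Let $q\ge1$ be real. The closure of $\CC(q)$ is $\DD_0(q)$, and
\[
\CC(q)^{(k)}=\DD_k(q)\qquad(k\ge1).
\]
Moreover, for $k\ge1$ the set $\DD_{k-1}(q)$ accumulates on both sides of each point of $\DD_k(q)$.
\end{theorem}

By Parseval's identity, $\M_2(F)$ is the sum of the Cassels heights of the coefficients of $F$. As $\CC$ is a semigroup, $\DD_k(2)=(k+1)\CC$. So the case $q=2$ is the theorem of McKee, Oh and Smyth.

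Those authors call a closed set $T$ of positive reals a {\it Thue set} if, for all $k\ge1$, the set $T^{(k)}$ is nonempty and consists of two-sided limit points of $T^{(k-1)}$, and if $\min T^{(k)}\to\infty$. They show that all Thue sets have the same order type, namely that found for the Pisot--Vijayaraghavan (PV) numbers by Boyd and Mauldin \cite{BM}.

\begin{cor}\label{C-Thue}
For $q\ge1$ and $k\ge1$ the least element $t_k(q)$ of $\CC(q)^{(k)}$ satisfies
\[
t_1(q)=\frac{\Gamma(q+1)}{\Gamma(q/2+1)^2},\qquad (1+k/2)^{q/2}\le t_k(q)\ll_q k^{q/2}.
\]
In particular, the closure of $\CC(q)$ is a Thue set.
\end{cor}

For example, the least limit point of $\CC(1)$ is $4/\pi$. Taking the closure is necessary in general.

\begin{cor}\label{C-closed}
For rational $q\ge1$, the set $\CC(q)$ is closed if and only if $q$ is an even integer.
\end{cor}

Our second theorem shows that the structure disappears below $q=1$.

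\begin{theorem}\label{T-dense}
For $0<q<1$ the closure of $\CC(q)$ contains a half-line. Thus, for real $q>0$, the closure of $\CC(q)$ is a Thue set if and only if $q\ge1$.
\end{theorem}

Let $\NC(\be)$ be the least number of roots of unity with sum $\be$. The results on $\CC$ rest on Loxton's theorem \cite[\S6]{Loxton} (see also \cite[Theorem 1.3]{B7}), which gives
\begin{equation}\label{E-Loxton}
\NC(\be)\ll_\varepsilon\M_2(\be)^{1+\varepsilon}\qquad(\varepsilon>0).
\end{equation}
This does not control $\NC(\be)$ by a moment of order less than $2$. The main work in proving Theorem \ref{T-main} is to show that the first moment is enough.

\begin{theorem}\label{T-L1}
Let $\be\in\Z[\om_N]$ be nonzero, and put $B=\M_1(\be)$ and $X=\lceil e^{1200B}\rceil$. Then every conjugate of $\be$ has modulus at most
\begin{equation}\label{E-house}
2BX\prod_{p\mid N,\ p\le X^4}(p-1),
\end{equation}
the product being over primes. Consequently $\NC(\be)\le\exp\exp(c\,\M_1(\be))$ for an absolute constant $c$.
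\end{theorem}

One exponential is needed: for fixed $h\ge2$ and large primes $\ell$, the number $1+\om_\ell+\dots+\om_\ell^{h-1}$ has modulus close to $h$ and first moment $O(\log h)$. So \eqref{E-house} has the right form $e^{O(B)}$ when $N$ has boundedly many prime factors. We do not know whether the second exponential can be removed in general. This does not affect our other results.

\subsection{Background}
The case $q=\infty$, that of the largest modulus of a conjugate, or {\it house}, goes back to R.~M.~Robinson and to Cassels \cite{Cassels}. The last of Robinson's conjectures was settled in \cite{B7}. Recently Bajpai, Das, Kedlaya and Mello \cite{B4} combined Loxton's theorem with equidistribution to show that the cyclotomic integers of bounded house form finitely many polynomial families, and that the set of houses is well ordered. In particular, that set has no two-sided limit points.

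For $F$ with rational coefficients, $\M_q(F)$ is Akatsuka's zeta Mahler measure \cite{Ak}. Our Lemma \ref{L-limit} and Proposition \ref{P-compact} use equidistribution and compactness arguments of the kind found in \cite{B4}, \cite{MOS} and, for Mahler measures, \cite{Smyth}. Twisting by a root of unity of prime order to control the direction of approach, as in Proposition \ref{P-sides}, is an idea from \cite{MOS}.

Theorem \ref{T-L1} is related to Littlewood's conjecture on exponential sums, proved by Konyagin \cite{Kon} and by McGehee, Pigno and Smith \cite{MPS}, and to the quantitative form of Cohen's idempotent theorem due to Green and Sanders \cite{GS}. The latter yields a bound for $\NC(\be)$ in terms of $\M_1(\be)$ when $N$ is prime, for instance. We need uniformity over all $N$, although the primitive $N$th roots of unity may be only a small proportion of all the $N$th roots. Our proof uses instead the ranks of random submatrices. Lemma \ref{L-structure} borrows the idea of `pinning' random coordinates (see \cite{CO}), and that of decoding by a plurality vote (see \cite{BLR}).

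\section{Proof of Theorem \ref{T-main}}

In this section we assume Theorem \ref{T-L1}, which is proved independently in Section \ref{S-L1}. We fix $q\ge1$, and `polynomial' means Laurent polynomial with cyclotomic integer coefficients. Throughout the paper, $U_n$ is the group of $n$th roots of unity.

A {\it monomial} is an expression $\xi x^v$, with $\xi$ a root of unity and $v\in\Z^d$. Every polynomial is a sum of monomials. A {\it substitution} replaces each variable by a monomial, possibly constant, in some set of variables. A sequence of substitutions $\pi_j$ is {\it generic} if, for each $v\ne0$, we have $\pi_j(x^v)\ne1$ for all large $j$.

\begin{lemma}\label{L-limit}
Let $F$ be a polynomial.
\begin{itemize}
\item[(i)] If $(\pi_j)$ is generic, then $\M_q(\pi_jF)\to\M_q(F)$.
\item[(ii)] If a substitution $\pi$ takes nonconstant monomials to nonconstant monomials, then $\M_q(\pi F)=\M_q(F)$.
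\end{itemize}
\end{lemma}

\begin{proof}
If $F$ is a sum of $N$ monomials, then all the polynomials concerned, and their conjugates, are bounded by $N$ on the torus. Approximating $t^{q/2}$ uniformly on $[0,N^2]$ by real polynomials in $t$, we reduce to the case of an even integer $q=2r$.

Let $\overline F$ be obtained by conjugating the coefficients and inverting the variables. Complex conjugation commutes with every $\si$, so $\M_{2r}(F)$ is the mean, over $\si$ and the torus, of the polynomial $(F\overline F)^r$. A nonconstant monomial has mean $0$, and a root of unity of order $n$ has mean $\mu(n)/\varphi(n)$. This gives (ii). In (i), for fixed $\xi$ and $v\ne0$, the order of $\pi_j(\xi x^v)$, which may be infinite, tends to infinity. So its mean tends to $0$, as required.
\end{proof}

The substitutions $x_i\mapsto\om_{\ell_i}$, with distinct primes $\ell_i$ all tending to infinity, form a generic sequence. Hence
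\begin{equation}\label{E-sandwich}
\CC(q)\subseteq\DD_0(q)\subseteq\overline{\CC(q)}\subseteq[1,\infty).
\end{equation}

\begin{lemma}\label{L-length}
If $\M_q(F)\le B$, where $B\ge1$, then $F$ is a sum of a number of monomials that is bounded in terms of $B$.
\end{lemma}

\begin{proof}
We have $\M_1(F)\le B$. The substitutions just described give cyclotomic integers $\be$ with $\M_1(\be)\to\M_1(F)$ and $\M_2(\be)\to\M_2(F)$. So Theorem \ref{T-L1} bounds $\M_2(F)$ in terms of $B$. This bounds both the number of nonzero coefficients of $F$ and their Cassels heights. Now apply \eqref{E-Loxton}.
\end{proof}

\begin{prop}\label{P-compact}
For $k\ge0$, every limit point of $\DD_k(q)$ lies in $\DD_{k+1}(q)$.
\end{prop}

\begin{proof}
Suppose that $\M_q(F_j)\to t$, where $\dim F_j\ge k$ and $\M_q(F_j)\ne t$. Write $F_j=g_{1j}+\dots+g_{Nj}$ as a sum of as few monomials as possible. By Lemma \ref{L-length} we may pass to a subsequence on which $N$ is constant. Dividing by $g_{1j}$, we may assume that $g_{1j}=1$.

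Let $\psi_j$ be the homomorphism on $\Z^N$ taking the $i$th basis vector to $g_{ij}$. After a diagonal argument, each element of $\Z^N$ lies in $\ker\psi_j$ either for all large $j$ or for only finitely many $j$. The elements of the first kind form a subgroup $\Lambda$. It is finitely generated, so we may assume that every $\psi_j$ factors through
\[
\Z^N/\Lambda\cong H\oplus\Z^d,\qquad H\text{ finite}.
\]
On a further subsequence, the restriction $\psi$ of $\psi_j$ to $H$ is independent of $j$. Let $(h_i,v_i)$ be the image of the $i$th basis vector, and put
\[
F=\sum_{i=1}^N\psi(h_i)x^{v_i},\qquad \pi_j(x^v)=\psi_j(0,v).
\]
Then $F_j=\pi_jF$, and $(\pi_j)$ is generic by the definition of $\Lambda$. Hence $t=\M_q(F)$.

By the minimality of $N$, no nonempty subsum of the sum defining $F$ vanishes. So every $v_i$ occurs as an exponent of $F$. Since $v_1=0$ and the $v_i$ generate $\Z^d$, we have $\dim F=d$. The linear map induced by $\pi_j$ on exponents has rank at least $\dim F_j\ge k$, so $d\ge k$. If $d=k$ then this map is injective, and Lemma \ref{L-limit}(ii) gives $\M_q(F_j)=t$, a contradiction. Thus $d\ge k+1$.
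\end{proof}

\begin{prop}\label{P-sides}
If $\dim F\ge k\ge1$, then $\DD_{k-1}(q)$ accumulates on both sides of $\M_q(F)$.
\end{prop}

\begin{proof}
As $F$ has at least two exponents, $F\overline F$ is not constant. So the function $|F|^q$ on the torus has a nonzero Fourier coefficient at some nonzero frequency. After an invertible substitution, we may assume that this frequency lies on the first coordinate axis. Write $F=F(x,y)$ with $y=(x_2,\dots,x_d)$, suppose that the coefficients lie in $\Z[\om_m]$, and put
\[
h_\si(z)=\int_{\TT^{d-1}}|F^\si(z,y)|^q\,dy=\sum_{v\in\Z}c_v(\si)z^v\qquad(z\in\TT).
\]
These are finitely many real Lipschitz functions, not all constant. So the numbers $C_v=\max_\si|c_v(\si)|$ satisfy
\begin{equation}\label{E-Cv}
0<\sum_{v\ge1}v^2C_v^2<\infty .
\end{equation}
For a root of unity $\xi$, put
\[
\Delta(\xi)=\M_q(F(\xi,y))-\M_q(F),\qquad \ga_v(\xi)=\int c_v(\si)\si(\xi)\,d\si .
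\]
If $\iota$ is complex conjugation, then $h_{\iota\si}(z)=h_\si(\overline z)$, so that $c_v(\iota\si)=c_{-v}(\si)$ and $\ga_{-v}(\xi^{-v})=\ga_v(\xi^v)$. Since $\M_q(F(\xi,y))=\int h_\si(\si\xi)\,d\si$, we obtain $\Delta(\xi)=2\sum_{v\ge1}\ga_v(\xi^v)$. Therefore, for every root of unity $\eta$ and every $u\ge1$,
\begin{equation}\label{E-fibre}
\sum_{\xi^u=\eta}\Delta(\xi)=2u\sum_{w\ge1}\ga_{uw}(\eta^w).
\end{equation}

We claim that $\Delta$ is not identically zero. Otherwise \eqref{E-fibre} and M\"obius inversion give
\[
\ga_u(\eta)=\sum_{t\ge1}\mu(t)\sum_{w\ge1}\ga_{utw}(\eta^{tw})=0
\]
for all $u$ and $\eta$. The double series converges absolutely, by \eqref{E-Cv}, the divisor bound and the Cauchy--Schwarz inequality. Regard $c_u$ as a function on $(\Z/m\Z)^\times$, extended by zero to $\Z/m\Z$. Up to a constant factor, the $\ga_u(\eta)$ with $\eta\in U_m$ are its Fourier coefficients. So $c_u=0$ for all $u\ge1$, contrary to \eqref{E-Cv}.

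Now fix $\xi$ with $\Delta(\xi)\ne0$, and let $\ell$ be a large prime. The polynomials $F(\xi\om_\ell^j,y)$, for $1\le j<\ell$, are Galois conjugate. So \eqref{E-fibre}, with $u=\ell$ and $\eta=\xi^\ell$, yields
\[
|\Delta(\xi)+(\ell-1)\Delta(\xi\om_\ell)|\le2\ell\sum_{w\ge1}C_{\ell w}
\le2\Big(\sum_{w\ge1}\frac1{w^2}\Big)^{1/2}\Big(\sum_{v\ge\ell}v^2C_v^2\Big)^{1/2}.
\]
The right side tends to $0$. Thus $\Delta(\xi\om_\ell)\to0$, and for large $\ell$ it is nonzero, with sign opposite to that of $\Delta(\xi)$. Repeating the argument with one such $\xi\om_\ell$ in place of $\xi$, we approach $0$ from the other side.

Finally, for all but finitely many $\zeta$, the exponents of $F(\zeta,y)$ are exactly the projections of those of $F$. For these $\zeta$ the polynomial $F(\zeta,y)$ is nonzero, of dimension at least $k-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
By Propositions \ref{P-compact} and \ref{P-sides}, the derived set of $\DD_k(q)$ is $\DD_{k+1}(q)$, and all its points are two-sided limits. In particular $\DD_0(q)$ is closed, and so by \eqref{E-sandwich} it is the closure of $\CC(q)$. Since a set and its closure have the same derived set, the theorem follows.
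\end{proof}

\subsection{Least limit points and closedness}

\begin{proof}[Proof of Corollary \ref{C-Thue}]
For $a,b\ge0$ let $W_q(a,b)=(\int_\TT|a+bz|^q\,dz)^{1/q}$. Suppose that $\dim F=d\ge1$, and choose a facet of the Newton polytope. After multiplying by a monomial and making an invertible substitution, we have
\[
F=F_0(y)+F_1(y)x+\dots+F_e(y)x^e,
\]
where $e\ge1$, $F_0F_e\ne0$ and $\dim F_0=d-1$. The mean of $F^\si(\rho x,y)$ over $\rho\in U_e$ is $F_0^\si+F_e^\si x^e$. So, by convexity,
\begin{equation}\label{E-W}
\M_q(F)\ge\iint W_q\big(|F_0^\si(y)|,|F_e^\si(y)|\big)^q\,dy\,d\si .
\end{equation}

The function $W_q$ is convex, symmetric and homogeneous, whence $W_q(a,b)\ge\frac12(a+b)W_q(1,1)$. As $\M_1(F_0)$ and $\M_1(F_e)$ are at least $1$, Jensen's inequality gives
\[
\M_q(F)\ge W_q(1,1)^q=\M_q(1+x)=\Gamma(q+1)/\Gamma(q/2+1)^2 .
\]
This determines $t_1(q)$.

Parseval's identity for $(1+tz)^{1/2}$ shows that $W_1(1,t)\ge1+t^2/4$ for $0\le t\le1$. It follows that $W_1(a,b)\ge(a^2+b^2/2)^{1/2}$ for all $a,b\ge0$. The right side is convex, so \eqref{E-W} gives $\M_1(F)^2\ge\M_1(F_0)^2+\frac12$. By induction $\M_1(F)^2\ge1+d/2$. Since $\M_q(F)\ge\M_1(F)^q$, the lower bound for $t_k(q)$ follows. The upper bound is Khintchine's inequality for $1+x_1+\dots+x_k$.
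\end{proof}

\begin{proof}[Proof of Corollary \ref{C-closed}]
Let $q=2r$ be even. Given $F$, substitute $x_i\mapsto\om_{\ell_i^2}$ for distinct large primes $\ell_i$. Each nonconstant monomial in $(F\overline F)^r$ becomes a root of unity whose order is not squarefree, and which therefore has mean $0$. So $\M_q(F)$ is unchanged, and $\CC(q)=\DD_0(q)$.

For any other rational $q$, the set $\CC(q)$ consists of algebraic numbers, while its limit point $t_1(q)$ is transcendental. Indeed, if $q$ is an odd integer then $t_1(q)$ is a rational multiple of $1/\pi$. If $q\notin\Z$, then $1/t_1(q)=(q+1)\mathrm B(q/2+1,q/2+1)$. By Schneider's theorem \cite{Sch}, the beta value $\mathrm B(a,b)$ is transcendental whenever $a$, $b$ and $a+b$ are rational nonintegers.
\end{proof}

\section{Proof of Theorem \ref{T-L1}}\label{S-L1}

We shall represent multiplication by $\be$ by a matrix. A bound for $\M_1(\be)$ forces random submatrices of a suitable size to have small rank, and this in turn forces $\be$ to have a short expansion.

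For an $n\times n$ matrix $A$, let $A_{RC}$ be the submatrix with row set $R$ and column set $C$. Put each row in $R$ with probability $s$, and each column in $C$ with probability $t$, all independently, and define
\[
r_A(s,t)=\EE\rank A_{RC}.
\]
This is a polynomial in $s$ and $t$. It is nondecreasing in each variable on $[0,1]^2$, and vanishes when $st=0$.

\begin{lemma}\label{L-det}
Let $A$ be a square matrix over a number field $K$, and let $D$ be a positive integer whose product with each minor of $A$ is an algebraic integer. Let $\|A\|$ be the mean, over the complex embeddings $\si$ of $K$, of the sum of the singular values of $A^\si$. Then for $X\ge1$
\[
\log2\int_{1/X}^1r_A(\de,\de)\,\frac{d\de}{\de^2}\le\pi\|A\|+X\log D .
\]
\end{lemma}

\begin{proof}
Let $M$ be a submatrix of rank $\rho$, and $\Delta$ a nonzero $\rho\times\rho$ minor of it (with $\Delta=1$ if $\rho=0$). If $s_1,\dots,s_\rho$ are the nonzero singular values of $M^\si$, then
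\[
\det\big(I+M^\si(M^\si)^*\big)=\prod_i(1+s_i^2)\ge2^\rho\prod_is_i\ge2^\rho|\si\Delta| .
\]
The mean of $\log|\si\Delta|$ is at least $-\log D$. So $\rho\log2-\log D$ is at most the mean of $\log\det(I+M^\si(M^\si)^*)$.

Now let $\Pi_R,\Pi_C$ be the diagonal projections onto $R$ and $C$, for $s=t=\de$. They are independent, each with expectation $\de I$. The function $\log\det$ is concave on positive definite matrices, and $\det(I+YZ)=\det(I+ZY)$. Applying Jensen's inequality first to $C$ and then to $R$, we find for any complex $n\times n$ matrix $G$ that
\[
\EE\log\det(I+\Pi_RG\Pi_CG^*\Pi_R)\le\EE\log\det(I+\de G^*\Pi_RG)\le\log\det(I+\de^2G^*G).
\]
Hence $r_A(\de,\de)\log2-\log D$ is at most the mean over $\si$ of $\sum_\lambda\log(1+\de^2\lambda^2)$, where $\lambda$ runs over the singular values of $A^\si$. The lemma follows from $\int_0^\infty\log(1+\de^2\lambda^2)\,\de^{-2}\,d\de=\pi\lambda$.
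\end{proof}

\begin{lemma}\label{L-structure}
Let $K$ be a field, let $\theta\in K^\times$, and let $T$ be the matrix of multiplication by $z$ on $K[z]/(z^n-\theta)$, in the basis $1,z,\dots,z^{n-1}$. Suppose that $A\in K[T]$, and that
\[
r_A(\de,\de)\le\de n/200
\]
for some $\de\in(0,1]$. Then there is a polynomial $e\in K[z]$ with at most $1/\de$ nonzero terms such that $\rank(A-e(T))<n/2$.
\end{lemma}

\begin{proof}
Index rows and columns by $\Z/n\Z$, and put $r=r_A$ and $\eta=1/50$.

{\it Step 1: outside a few rows and columns, $A$ is a matrix of small rank plus a sparse matrix.} Given $R$ and $C$, call a row or column {\it bad} if adjoining it increases the rank of $A_{RC}$, and {\it good} otherwise. Call a pair $(x,y)$ {\it exceptional} if row $x$ and column $y$ are good, but adjoining both increases the rank. Let $\rho=\rank A_{RC}$, and let $b$, $b'$ and $g$ be the numbers of bad rows, bad columns and exceptional pairs. The mixed difference
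\[
\rank A_{R\cup\{x\},C\cup\{y\}}-\rank A_{R\cup\{x\},C}-\rank A_{R,C\cup\{y\}}+\rank A_{RC}
\]
is $1$ if $(x,y)$ is exceptional and $0$ otherwise. This is because a bad row stays bad when a column is adjoined, and vice versa.

For any function $f$ of $R$ we have Russo's formula
\[
(1-s)\frac{d}{ds}\EE f(R)=\sum_x\EE\big(f(R\cup\{x\})-f(R)\big),
\]
as one sees by varying the inclusion probabilities one at a time. Therefore
\[
\EE b=(1-s)\frac{\partial r}{\partial s},\qquad
\EE b'=(1-t)\frac{\partial r}{\partial t},\qquad
\EE g=(1-s)(1-t)\frac{\partial^2r}{\partial s\,\partial t}.
\]
Discard the factors $1-s$ and $1-t$, and average over $(s,t)\in[0,\de]^2$. We find that each of $\rho/\de$, $b$, $b'$ and $\de g$ has mean at most $r(\de,\de)/\de\le n/200$. So we can fix $R$ and $C$ with
\begin{equation}\label{E-pin}
\rho/\de+b+b'+\de g\le\eta n .
\end{equation}

Let $A_{R_0C_0}$ be a nonsingular $\rho\times\rho$ submatrix of $A_{RC}$, and put
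\[
L=A_{*C_0}(A_{R_0C_0})^{-1}A_{R_0*},\qquad E=A-L,
\]
where $*$ stands for all indices, and $L=0$ if $\rho=0$. Then $\rank L=\rho$. Bordering $A_{R_0C_0}$ with row $x$ and column $y$ gives the determinant $E_{xy}\det A_{R_0C_0}$. So if $x$ and $y$ are good and $E_{xy}\ne0$, then $(x,y)$ is exceptional.

Let $Y$ be the set of good rows, and $Z$ the set of good columns that lie in at most $1/\de$ exceptional pairs. By \eqref{E-pin}, each of $Y$ and $Z$ omits at most $\eta n$ indices. Each column of $E_{YZ}$ has at most $1/\de$ nonzero entries.

{\it Step 2: most rows of $E$ agree after shifting.} The $(x,y)$ entry of $T^u$ is nonzero exactly when $x=y+u$ in $\Z/n\Z$. So there are unique $e_x(u)\in K$ with
\[
E=\sum_{u=0}^{n-1}\diag\big(e_x(u)\big)_x\,T^u,
\quad\text{and then}\quad
T^{-h}ET^h=\sum_{u=0}^{n-1}\diag\big(e_{x+h}(u)\big)_x\,T^u .
\]
Say that $x$ {\it sees} $u$ if $x\in Y$ and $x-u\in Z$. Say that $x$ and $x'$ {\it conflict} if both see some $u$ for which $e_x(u)\ne e_{x'}(u)$.

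Fix $h$. Since $A$ commutes with $T$, the matrix $E-T^{-h}ET^h=T^{-h}LT^h-L$ has rank at most $2\rho$. Consider its submatrix with rows $Y\cap(Y-h)$ and columns $Z\cap(Z-h)$. The nonzero rows of this submatrix are those $x$ that conflict with $x+h$. Each of its columns has at most $2/\de$ nonzero entries, and its column space is spanned by at most $2\rho$ columns. So it has at most $4\rho/\de\le4\eta n$ nonzero rows. Summing over $h$, there are at most $4\eta n^2$ conflicting ordered pairs.

{\it Step 3: construction of $e$.} Each $u$ is seen by at least $(1-2\eta)n$ indices $x$. Let $a_u$ be a most frequent value of $e_x(u)$ among these, and put $e(z)=\sum_ua_uz^u$. If $x$ sees some $u$ with $e_x(u)\ne a_u$, then $x$ conflicts with at least half of the indices that see $u$, and so with more than $n/3$ indices. There are therefore at most $12\eta n$ such $x$. Remove them from $Y$, leaving a set $Y'$.

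Now $E$ and $e(T)$ agree on $Y'\times Z$, and so $A-e(T)$ and $L$ agree there. Hence
\[
\rank(A-e(T))\le\rho+13\eta n+\eta n\le15\eta n<n/2 .
\]
Each $u$ with $a_u\ne0$ gives at least $(1-14\eta)n>n/2$ exceptional pairs $(x,x-u)\in Y'\times Z$. So the number of such $u$ is at most $2g/n\le1/\de$.
\end{proof}

For the rest of this section, $\be,N,B$ and $X$ are as in Theorem \ref{T-L1}. Put $P=X^4$, and let $m_0$ be the product of the primes $p\le P$ that divide $N$. For a field $K\subseteq\Q(\om_N)$, a {\it $K$-term} is a number $\alpha\xi$ with $\alpha\in K^\times$ and $\xi\in U_N$.

\begin{prop}\label{P-relative}
Suppose that $m_0\mid m\mid N$, and that at most $X$ primes divide $N$ but not $m$. Then $\be$ is a sum of at most $X$ $\Q(\om_m)$-terms.
\end{prop}

\begin{proof}
Let $Q$ be the set of these primes; all of them exceed $P$. Put $K=\Q(\om_m)$, $n=N/m$ and $\theta=\om_m$, and let $T$ be as in Lemma \ref{L-structure}. Write $\be=a(\om_N)$ with $a\in\Z[z]$, and define
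\[
J_p(z)=\sum_{i=0}^{p-1}z^{iN/p},\qquad
f(z)=a(z)\prod_{p\in Q}\Big(1-\frac{J_p(z)}p\Big),\qquad A=f(T).
\]

For each embedding $\si$ of $K$, the matrix $T^\si$ is unitary, and its eigenvalues are the $n$ solutions of $z^n=\si\theta$. These lie in $U_N$. If $p\mid m$, none of them satisfies $z^{N/p}=1$. If $p\in Q$, exactly $n/p$ of them do; $J_p$ equals $p$ at these and vanishes at the others. So at an eigenvalue $z$ we have $f(z)=a(z)$ if $z$ has order $N$, and $f(z)=0$ otherwise. Each primitive $N$th root of unity occurs for exactly one $\si$. As $A^\si$ is normal, it follows that
\[
\|A\|=\frac{\varphi(N)}{\varphi(m)}B\le nB .
\]

The matrix $J_p(T)$ has algebraic integer entries and rank $n/p$. Expanding by columns, we see that $p^{n/p}$ times any minor of $I-J_p(T)/p$ is an algebraic integer. By the Cauchy--Binet formula, Lemma \ref{L-det} applies to $A$ with $D=\prod_{p\in Q}p^{n/p}$. Since $(\log p)/p\le p^{-1/2}\le X^{-2}$ for $p\in Q$, we have $\log D\le n/X$. Using $B\ge1$, we obtain
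\[
\int_{1/X}^1r_A(\de,\de)\,\frac{d\de}{\de^2}\le\frac{(\pi B+1)n}{\log2}<6Bn\le\frac n{200}\log X .
\]
So $r_A(\de,\de)\le\de n/200$ for some $\de\in[1/X,1]$.

By Lemma \ref{L-structure}, there is an $e\in K[z]$ with at most $X$ terms such that $f-e$ vanishes at more than $n/2$ solutions of $z^n=\theta$. The conjugates of $\om_N$ over $K$ make up $n\prod_{p\in Q}(1-1/p)>n/2$ of the solutions. So $f-e$ vanishes at one of them, and hence at $\om_N$. Thus $\be=f(\om_N)=e(\om_N)$.
\end{proof}

To remove the restriction on the number of primes, we use the uniqueness of short expansions.

\begin{lemma}\label{L-unique}
Let $K=\Q(\om_m)$, where $m_0\mid m\mid N$.
\begin{itemize}
\item[(i)] Let $\ga=b_1+\dots+b_s$, where $1\le s\le P/2$ and the $b_i$ are $K$-terms, no two of them proportional over $K$. Then $\max_i|b_i|$ is at most twice the mean modulus of the conjugates of $\ga$ over $K$.
\item[(ii)] If $\be$ is a sum of at most $X$ $K$-terms, then its shortest expression as a sum of $K$-terms is unique up to order.
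\end{itemize}
\end{lemma}

\begin{proof}
Let $\tau$ denote the mean over $\Gal(\Q(\om_N)/K)$. We claim that $|\tau(\xi)|\le1/P$ for $\xi\in U_N\setminus K$. By the Chinese remainder theorem, $\tau(\xi)=\prod_p\tau(\xi_p)$, where $\xi_p$ is the component of $\xi$ of $p$-power order. Some $\xi_p$ is not in $K$. For this $p$ we have $\tau(\xi_p)=0$, unless $p\nmid m$ and $\xi_p$ has order $p$. In that case $p>P$ and $\tau(\xi_p)=-1/(p-1)$. This proves the claim.

For (i), write $b_i=\alpha_i\xi_i$, and suppose that $|b_1|$ is largest. The mean modulus of the conjugates of $\ga$ over $K$ is at least
\[
|\tau(\ga/\xi_1)|=\Big|\alpha_1+\sum_{i\ge2}\alpha_i\tau(\xi_i/\xi_1)\Big|\ge\Big(1-\frac{s-1}P\Big)|b_1|\ge\frac{|b_1|}2 .
\]

For (ii), note that no two terms of a shortest expression are proportional over $K$. Subtract one shortest expression from another, and collect proportional terms. Unless everything cancels, we contradict (i) with $\ga=0$, since $2X\le P/2$.
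\end{proof}

\begin{proof}[Proof of Theorem \ref{T-L1}]
We may assume that $N>1$. For a set $S$ of primes dividing $N$, let $K_S$ be the cyclotomic field generated by $\om_{m_0}$ and the elements of $U_N$ whose orders have no prime factor in $S$. Let $w(S)$ be the least number of $K_S$-terms with sum $\be$. Then $w(\emptyset)=1$, and $w$ is nondecreasing in $S$. By Proposition \ref{P-relative}, $w(S)\le X$ whenever $|S|\le X$.

Choose $S$ as large as possible subject to $|S|\le X$ and $w(S)>|S|$. Then $|S|<w(S)\le X$. For any prime $p\mid N$ outside $S$, maximality gives $w(S\cup\{p\})\le|S|+1\le w(S)$. Hence
\[
w(S\cup\{p\})=w(S)\qquad\text{for every prime }p\mid N .
\]

Let $\be=b_1+\dots+b_s$, with $s=w(S)\le X$, be the shortest expression in $K_S$-terms. A shortest expression in $K_{S\cup\{p\}}$-terms has the same length, and consists of $K_S$-terms. By Lemma \ref{L-unique}(ii), it is the same expression. So each $b_i$ is a $K_{\{p\}}$-term for every $p\mid N$.

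Now $K_{\{p\}}$ contains all elements of $U_N$ of order prime to $p$. So there is a $\xi_{ip}\in U_N$ of $p$-power order with $b_i/\xi_{ip}\in K_{\{p\}}$, and then
\[
b_i\Big/\prod_{p\mid N}\xi_{ip}\ \in\ \bigcap_{p\mid N}K_{\{p\}}=\Q(\om_{m_0}).
\]
Thus the $b_i$ are $\Q(\om_{m_0})$-terms, no two of them proportional over this field. The mean modulus of the conjugates of $\be$ over $\Q(\om_{m_0})$ is at most $\varphi(m_0)B$. So Lemma \ref{L-unique}(i) gives $|\be|\le2BX\varphi(m_0)$. The same argument applies to each conjugate of $\be$, which proves \eqref{E-house}. The last assertion follows from $m_0\le4^P$ and \eqref{E-Loxton}.
\end{proof}

\section{Proof of Theorem \ref{T-dense}}

\begin{proof}
Let $0<q<1$, let $m$ be the largest integer with $mq<1$, and put $s=mq$. Then $\frac12\le s<1$. So the function $g(z)=|1-z|^{-s}$ has a finite integral $I$ over $\TT$, while $g^2$ has infinite integral. Implied constants below depend only on $s$.

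We first show that, uniformly for integers $a\ge1$ and $\xi\in\TT\setminus\{1\}$,
\begin{equation}\label{E-Riemann}
\frac1a\sum_{z^a=\xi}g(z)=I+a^{s-1}g(\xi)+O(a^{s-1}).
\end{equation}
Write $\xi=e^{i\vartheta}$ with $0<|\vartheta|\le\pi$. In this range $g(e^{i\vartheta})=|\vartheta|^{-s}+O(1)$, so the root $e^{i\vartheta/a}$ contributes $a^{s-1}g(\xi)+O(a^{s-1})$. The other $a-1$ roots have arguments in $[\pi/a,2\pi-\pi/a]$, with spacing $2\pi/a$. On this arc the size and the total variation of $g$ are $O(a^s)$, and the integral of $g$ over the rest of the circle is $O(a^{s-1})$. So these roots contribute $I+O(a^{s-1})$, proving \eqref{E-Riemann}.

Let $n=6^j$ with $j\ge1$, and let $G_1(n)$ and $G_2(n)$ be the means of $g$ and $g^2$ over the primitive $n$th roots of unity. These roots are the solutions of $z^{n/6}=e^{\pm\pi i/3}$. So $G_1(n)\to I$ as $j\to\infty$, by \eqref{E-Riemann}. Also $G_2(n)\to\infty$, because the roots become equidistributed and $g^2$ is not integrable.

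Let $a$ be a positive integer with no prime factor other than $2$ and $3$, and put
\[
\be=\big((1-\om_{an})(1-\om_n)\big)^{-m}.
\]
Neither $n$ nor $an$ is a prime power, so $\be$ is a unit of $\Z[\om_{an}]$. The primitive $an$th roots of unity are exactly the $a$th roots of the primitive $n$th roots of unity. Hence \eqref{E-Riemann} gives
\[
\M_q(\be)=\big(I+O(a^{s-1})\big)G_1(n)+a^{s-1}G_2(n).
\]
Since $\log2/\log3$ is irrational, the ratio of consecutive admissible values of $a$ tends to $1$. Given $t>0$, we can therefore choose $a\sim(G_2(n)/t)^{1/(1-s)}$ as $j\to\infty$. Then $\M_q(\be)\to I^2+t$.

So the closure of $\CC(q)$ contains $[I^2,\infty)$. This half-line lies in every derived set, and so the closure is not a Thue set. Together with Corollary \ref{C-Thue}, this proves the theorem.
\end{proof}

\end{document}
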